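\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\m[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Gq}{\Gamma_0^{(2)}(q)}
\newcommand{\Eall}{E^{\mathrm{all}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
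\newtheorem*{notation}{Notation}
\newtheorem*{introthm}{Theorem 6.2}
\newtheorem*{introlem}{Lemma 5.1}

\begin{document}
\title[A theta correspondence for an orthogonal Eisenstein series]
{A Short Proof of the Theta Correspondence for an Orthogonal Eisenstein
Series of Klingen Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Psyroukis expressed the Klingen Eisenstein series for an orthogonal group of
signature $(2,n+2)$, with $4\mid n$ and a single $1$-dimensional cusp, as the
inner product of a Siegel Eisenstein series of degree $2$ with a derivative of
a theta series. We give a short proof of this identity. The differential
operator is computed only on functions of the imaginary part, where it splits
into factors of one elementary type. This factorisation yields both the gamma
factor and, through a principal symbol argument, the vanishing of the singular
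terms. The proof includes convergence at all cusps and on the whole half plane
$\re(s)>n+1$.
\end{abstract}
\maketitle

\section{Introduction}
The Fourier-Jacobi coefficients $\phi_N,\psi_N$ of two Siegel cusp forms of
degree two give rise to a Dirichlet series
$\sum_N\langle\phi_N,\psi_N\rangle N^{-s}$. Kohnen and Skoruppa \cite{KS}
continued it to $\CC$ by writing it as an integral against a Klingen Eisenstein
series, which they recovered in turn from a theta series. Raghavan and Sengupta
\cite{RS}, Gritsenko \cite{Gr} and Krieg \cite{Kr} studied Hermitian and
quaternionic analogues. There the singular terms of the theta series obstruct
convergence and are removed by a differential operator. Deitmar and Krieg
\cite{DK} supplied an invariant operator $R$ for this purpose in every degree.

Psyroukis \cite{Ps} carried the method over to orthogonal groups of signature
$(2,n+2)$. Let $S$ be an even positive definite matrix of rank $n$ and level
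$q$. Attached to it are an arithmetic group $\Gamma_S$, its set
$\mathcal{C}^1(\Gamma_S)$ of $1$-dimensional cusps, a Klingen Eisenstein series
$E(W,s)$, and a theta series $\Theta(Z,W)$ of degree $2$, weight $k=-n/2$ and
character $\chi$. Write $\widetilde E$ for the Siegel Eisenstein series and
$\delta_k^{(r)}$ for the Maass-Shimura operator. His main result
\cite[Theorem 8.2]{Ps}, which we reprove here, is the following.

\begin{introthm}
Let $n=4r$ and $\#\mathcal{C}^1(\Gamma_S)=1$. For $\re(s)>n+1$,
\[
\left\langle \widetilde E(Z,\chi,(s+1)/2-r),\,R[\delta_k^{(r)}\Theta](Z,W)
\right\rangle_{\Gq}=\xi(s)\xi(s-1)\gamma_S(s)E(W,s),
\]
where $\gamma_S$ is the polynomial \eqref{gamma}.
\end{introthm}

The constant is the one printed in \cite{Ps}. It is correct when the integral
over $\Gq\backslash\HH_2$ is taken to be half of the integral over a
fundamental domain, and must be doubled otherwise (see Remark \ref{two}).

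Most of the work in \cite{Ps} lies in following the operator
$\A:=R\circ\delta_k^{(r)}$ through an arbitrary term of $\Theta$. The operator
$\delta_k^{(r)}$ is expanded using results of Satoh \cite{Sa} and an induction,
and $R$ is expressed through generalised Laplacians. The singular terms are
then treated by a reduction to degree one from \cite{DK} and a formula of
B\"ocherer and Chiera \cite{BC}. We need none of these steps. We compute $\A$
only on functions of $Y=\im Z$, where the answer follows from the definitions.
Put $D_l=(\det Y)^l\det(\partial_Y)(\det Y)^{1-l}$.

\begin{introlem}
For every smooth function $f$ of $Y$,
\[
\A\left[(\det Y)^{2r+1}f\right]
=(-4)^{-r}(\det Y)^{r+1}\,D_{1-2r}\,D_1\,D_{3/2-r}\cdots D_{3/2-1}\,f .
\]
\end{introlem}

Each of the $r+2$ operators on the right contributes one quadratic factor of
$\gamma_S$. Moreover, the factor $D_1$ annihilates the functions of the upper
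left entry of $Y$. After rotating such functions about $i1_2$ and comparing
leading Taylor terms, we find that $\A$ annihilates every singular term of
$\Theta$ (Proposition \ref{singular}). The remaining terms are bounded by
covariance alone. On the orthogonal side, a closed formula for the majorant
replaces the matrix computations of \cite[Section 5]{Ps}.

We quote three results that are needed for the statement to make sense: the
existence of $R$, the covariance of the Maass operator, and the transformation
law of $\Theta$. Beyond these we use only Gaussian and gamma integrals, Poisson
summation, classical reduction theory and Landau's theorem on Dirichlet series.

Several ideas are borrowed. The plan of removing the singular terms and
unfolding to an Epstein zeta function is that of \cite{DK} and \cite{Ps}.
Integration by parts with $\det(\partial_Y)$ goes back to Selberg and Maass
(see \cite{Ma}), and \cite{Ps} applies it to $R$. The formula for the majorant
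is standard (cf.\ \cite{Br}). Viewing the differentiated theta series through
one Schwartz function that vanishes on singular matrices is in the spirit of
Kudla and Rallis \cite[Section 5]{KR}. The symbol argument adapts the usual
determination of the invariant operators on a symmetric space of rank one
\cite[Chapter II]{He}. Our contribution is to apply it to the composite $\A$,
so that Lemma \ref{factor} is the only computation with $\A$ required.

Section \ref{prelim} fixes the setting. Sections \ref{eis} and \ref{theta} deal
with the Eisenstein series and the theta series respectively. The operator $\A$
is studied in Section \ref{diff}, and the Theorem is proved in Section
\ref{corr}.

\begin{notation}
We write $A[B]:=B^tAB$, without complex conjugation, and $e_1,e_2,\dots$ for
the standard basis vectors. We put $\xi(s):=\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and
$\phi_2(s):=s(s-1/2)$. The letter $C$ denotes a positive constant, depending at
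most on $S$ and $W$, which may change from line to line.
\end{notation}

\section{Preliminaries}\label{prelim}
Throughout, $S$ is an even positive definite symmetric matrix of rank
$n=4r\geq4$, and $k:=-2r$. The level $q$ is the least positive integer for
which $qS^{-1}$ is even. Put
\[
S_0:=\m{&&1\\&-S&\\1&&},\qquad S_1:=\m{&&1\\&S_0&\\1&&},\qquad Q_0:=S_0/2 .
\]
Let $G_\R^0$ be the identity component of the real orthogonal group of $S_1$,
and let $\Gamma_S:=G_\R^0\cap\GL_{n+4}(\Z)$. The group $G_\R^0$ acts
transitively on the tube domain
\[
\mathcal{H}_S:=\{W=(\omega,z,\tau)\in\CC\times\CC^n\times\CC\mid
\im\omega>0,\ Q_0[\im W]>0\}.
\]
In terms of the column vector $p(W):=(-Q_0[W],\omega,z,\tau,1)$, the action is
given by
\begin{equation}\label{action}
g\,p(W)\in\CC^\times\, p(gW).
\end{equation}
By an isotropic plane we mean a two-dimensional subspace of $\Q^{n+4}$ on which
$S_1$ vanishes. The set of $\Gamma_S$-orbits of isotropic planes is
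$\mathcal{C}^1(\Gamma_S)$, and $\Gamma_{S,J}$ is the stabiliser in $\Gamma_S$
of $U_0:=\Q e_1+\Q e_2$.

\begin{defn}
Write $W_2:=\tau$. The Eisenstein series of Klingen type is
\[
E(W,s):=\sum_{\gamma\in\Gamma_{S,J}\backslash\Gamma_S}
\left(\frac{Q_0[\im(\gamma W)]}{\im((\gamma W)_2)}\right)^s .
\]
\end{defn}

We turn to the symplectic side. Let $\mathcal{P}_2$ be the cone of positive
definite real symmetric $2\times2$ matrices. Siegel's upper half plane $\HH_2$
consists of the matrices
\[
Z=X+iY=\m{z_1&z_3\\z_3&z_2},\qquad z_j=x_j+iy_j,\qquad Y\in\mathcal{P}_2 .
\]
We put $dX=dx_1dx_2dx_3$ and $dY=dy_1dy_2dy_3$. For
$g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Sp_2(\R)$ and
$\kappa\in\Z$, let
\[
gZ:=(aZ+b)(cZ+d)^{-1},\quad j(g,Z):=\det(cZ+d),\quad
(f|_\kappa g)(Z):=j(g,Z)^{-\kappa}f(gZ).
\]
Then $\det\im(gZ)=|j(g,Z)|^{-2}\det Y$. The subgroups $\Gq$ and $P_{2,0}$ of
$\Sp_2(\Z)$ are defined by $c\equiv0\pmod q$ and by $c=0$ respectively.

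\begin{defn}\label{inner}
Let $\mathcal{F}$ be a fundamental domain for $\Gq$ in $\HH_2$. For functions
$f_1,f_2$ of weight $0$ with the same character, put
\[
\langle f_1,f_2\rangle_{\Gq}:=\frac{1}{[\Sp_2(\Z):\Gq]}\cdot
\frac12\int_{\mathcal{F}}f_1(Z)\overline{f_2(Z)}\,\frac{dX\,dY}{(\det Y)^3}.
\]
The factor $1/2$ accounts for the trivial action of $-1_4$.
\end{defn}

We use the following facts from reduction theory (see \cite[Chapter I]{Kl}).
\begin{itemize}
\item[(R1)] $\Sp_2(\Z)$ is generated by the integral translations and
$J=\left(\begin{smallmatrix}0&-1_2\\1_2&0\end{smallmatrix}\right)$.
\item[(R2)] There is $\epsilon>0$ such that every $\Sp_2(\Z)$-orbit in $\HH_2$
contains a point which maximises $\det Y$ on the orbit and has
$Y\geq\epsilon1_2$.
\item[(R3)] $\mathcal{R}:=\{Y\in\mathcal{P}_2\mid 0\leq2y_3\leq y_1\leq y_2\}$
is a fundamental domain for $\GL_2(\Z)/\{\pm1_2\}$ in $\mathcal{P}_2$, and its
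part with $\det Y\leq1$ has finite Lebesgue measure.
\end{itemize}

\section{The Eisenstein Series as an Epstein Zeta Function}\label{eis}
For $W\in\mathcal{H}_S$, define a real symmetric matrix $R_W$ by
\begin{equation}\label{majorant}
R_W[x]:=\frac{|x^tS_1p(W)|^2}{Q_0[\im W]}-S_1[x],\qquad x\in\R^{n+4}.
\end{equation}
The next Lemma shows that $R_W$ is positive definite and is the majorant used
in \cite{Ps}.

\begin{lemma}\label{maj}
We have $R_{gW}[g]=R_W$ for all $g\in G_\R^0$. At $I=(i,0,\dots,0,i)$ we have
$R_I=\diag(1,1,S,1,1)$.
\end{lemma}
\begin{proof}
Since $\overline{p(W)}^{\,t}S_1p(W)=-Q_0[W-\overline W]=4Q_0[\im W]$, the
quotient in \eqref{majorant} equals $4|x^tS_1p|^2/\overline p^{\,t}S_1p$ for
any non-zero $p\in\CC\,p(W)$. The first claim now follows from \eqref{action}.
For $x=(x_1,x_2,x',x_3,x_4)$ with $x'\in\R^n$, we have
\[
R_I[x]=(x_1+x_4)^2+(x_2+x_3)^2-2x_1x_4-2x_2x_3+S[x'],
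\]
which is the second claim.
\end{proof}

Let $M:=\Mat_{n+4,2}(\Z)$ and
$\mathcal{X}:=\{\ell\in M\mid\rank\ell=2,\ S_1[\ell]=0\}$. If a real matrix
$\ell$ has columns $\ell_1,\ell_2$, then
\begin{equation}\label{wedge}
\det R_W[\ell]=\|\ell_1\wedge\ell_2\|^2
\end{equation}
for the Euclidean norm that $R_W$ induces on $\bigwedge^2\R^{n+4}$. For each
isotropic plane $U$, choose $\ell_U\in\mathcal{X}$ whose columns are a basis of
$U\cap\Z^{n+4}$, and put
\[
\Eall(W,s):=\sum_U(\det R_W[\ell_U])^{-s/2}.
\]

\begin{proposition}\label{epstein}
For $\re(s)$ large, $\Eall(W,s)$ converges absolutely and
\begin{equation}\label{ep}
\sum_{\ell\in\mathcal{X}/\GL_2(\Z)}(\det R_W[\ell])^{-s/2}
=\zeta(s)\zeta(s-1)\Eall(W,s).
\end{equation}
If $\#\mathcal{C}^1(\Gamma_S)=1$, then $\Eall(W,s)$ and $E(W,s)$ agree term by
term.
\end{proposition}
\begin{proof}
Distinct planes give distinct non-zero vectors $\ell_1\wedge\ell_2$ of the
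lattice $\bigwedge^2\Z^{n+4}$, so \eqref{wedge} gives convergence for
$\re(s)>\binom{n+4}2$. A class $\ell\in\mathcal{X}/\GL_2(\Z)$ amounts to a
plane $U$ and a sublattice of $U\cap\Z^{n+4}$ of finite index $N$, and then
$\det R_W[\ell]=N^2\det R_W[\ell_U]$. As $\Z^2$ has $\sum_{d\mid N}d$
sublattices of index $N$, we obtain \eqref{ep}.

If there is one cusp, $\gamma\mapsto U=\gamma^{-1}U_0$ is a bijection from
$\Gamma_{S,J}\backslash\Gamma_S$ to the isotropic planes, and we may take
$\ell_U=\gamma^{-1}(e_1\ e_2)$. By \eqref{majorant},
$R_W[x_1e_1+x_2e_2]=|x_1+x_2\tau|^2/Q_0[\im W]$, a binary form of determinant
$(\im\tau/Q_0[\im W])^2$. Applying this at $\gamma W$, we get
\[
\det R_W[\ell_U]=\det R_{\gamma W}[(e_1\ e_2)]
=\left(\frac{\im((\gamma W)_2)}{Q_0[\im(\gamma W)]}\right)^2.\qedhere
\]
\end{proof}

\section{The Theta Series and its Transforms}\label{theta}
From here on $W$ is fixed, and we often omit it from the notation.

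\begin{defn}
For $\ell\in\Mat_{n+4,2}(\R)$ and $Z\in\HH_2$, put
\[
\Theta_\ell(Z):=(\det Y)^{2r+1}e^{\pi i\tr(S_1[\ell]X)-\pi\tr(R_W[\ell]Y)},
\qquad \Theta(Z,W):=\sum_{\ell\in M}\Theta_\ell(Z).
\]
\end{defn}

Since $R_W>0$, any sum of the $\Theta_\ell$ over a lattice, with bounded
coefficients, converges locally uniformly together with all its derivatives.
We may therefore apply differential operators termwise.

\begin{proposition}[{\cite[Theorems 1 and 2]{An}}]\label{law}
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gq$ we
have $\Theta|_k\gamma=\chi(\gamma)\Theta$, with $\chi(\gamma)=\psi(\det d)$.
Here $\psi$ is the real Dirichlet character modulo $q$ with $\psi(-1)=1$ and
$\psi(p)=\left(\frac{\det S}{p}\right)$ for odd primes $p\nmid q$.
\end{proposition}

At the other cusps a crude description is enough. Let $M^*:=S_1^{-1}M$.

\begin{lemma}\label{cusps}
For $\gamma\in\Sp_2(\Z)$ we have
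$\Theta|_k\gamma=\sum_{\ell\in M^*}c_\gamma(\ell)\Theta_\ell$, where
$|c_\gamma(\ell)|\leq C$ for all $\gamma$ and $\ell$.
\end{lemma}
\begin{proof}
By Proposition \ref{law} there are only finitely many functions
$\Theta|_k\gamma$. By (R1), it is thus enough to show that the translations and
$J$ preserve the span of the finitely many series
$\Theta^\mu:=\sum_{\ell\in\mu+M}\Theta_\ell$, $\mu\in M^*/M$. As $S_1$ is even,
translation by $b$ multiplies $\Theta^\mu$ by $e^{\pi i\tr(S_1[\mu]b)}$.

For $J$, use Lemma \ref{maj} to choose real coordinates in which
$S_1=\diag(1_2,-1_{n+2})$ and $R_W=1_{n+4}$. Apply the Gaussian integral
\[
\int_{\R^2}e^{\pi iZ[v]+2\pi iv^tu}\,dv=\det(Z/i)^{-1/2}e^{-\pi iZ^{-1}[u]}
\]
to the first two rows of $\ell$, and its conjugate to the other $4r+2$ rows.
This gives
\[
\int\Theta_\ell(Z)e^{2\pi i\tr(\ell^tS_1\ell')}\,d\ell
=\frac{|\det Z|^{4r+2}}{\det Z\,(\det\overline Z)^{2r+1}}\,
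\Theta_{\ell'}(-Z^{-1})=(\Theta_{\ell'}|_kJ)(Z).
\]
By Poisson summation, $\Theta^\mu|_kJ$ is a constant multiple of
$\sum_{\nu\in M^*/M}e^{2\pi i\tr(\nu^tS_1\mu)}\Theta^\nu$.
\end{proof}

\section{Differential Operators}\label{diff}
Write $\det(\partial_Y):=\partial_{y_1}\partial_{y_2}-\frac14\partial_{y_3}^2$,
and define $\det(\partial_Z)$ in the same way from
$\partial_{z_j}=\frac12(\partial_{x_j}-i\partial_{y_j})$. With powers of
$\det Y$ acting by multiplication, put
\[
D_l:=(\det Y)^l\det(\partial_Y)(\det Y)^{1-l},\qquad
\delta_\kappa:=(\det Y)^{1/2-\kappa}\det(\partial_Z)(\det Y)^{\kappa-1/2}.
\]
The two operators in the Theorem are as follows.
\begin{itemize}
\item The Maass-Shimura operator is
$\delta_k^{(r)}:=\delta_{k+2r-2}\cdots\delta_{k+2}\delta_k$. For smooth $f$ and
$g\in\Sp_2(\R)$, one has
$\delta_\kappa(f|_\kappa g)=(\delta_\kappa f)|_{\kappa+2}g$ (see
\cite[\S19]{Ma} or \cite[Section 3.3.1]{CP}).
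\item The Deitmar-Krieg operator $R=R(2,2+r)$ is, by definition, the
$\Sp_2(\R)$-invariant differential operator on $\HH_2$ that acts as
$D_{2-r}D_{2+r}$ on functions of $Y$. It exists and is unique by
\cite[Theorems 1.1 and 1.2]{DK}.
\end{itemize}
We use nothing else about them. Since $k+2r=0$, the composite
$\A:=R\circ\delta_k^{(r)}$ satisfies
\begin{equation}\label{cov}
\A(f|_kg)=(\A f)\circ g,\qquad g\in\Sp_2(\R).
\end{equation}

\begin{lemma}\label{factor}
For every smooth function $f$ of $Y$,
\[
\A\left[(\det Y)^{2r+1}f\right]
=(-4)^{-r}(\det Y)^{r+1}\,D_{1-2r}\,D_1\,D_{3/2-r}\cdots D_{3/2-1}\,f .
\]
\end{lemma}
\begin{proof}
By definition, $D_l(\det Y)^a=(\det Y)^aD_{l-a}$ as operators. On functions of
$Y$ we have $\det(\partial_Z)=-\frac14\det(\partial_Y)$, so
$\delta_\kappa=-\frac14(\det Y)^{-1}D_{3/2-\kappa}$. Hence, on such functions,
\[
\delta_{k+2j-2}\,(\det Y)^{2r+2-j}=-\tfrac14(\det Y)^{2r+1-j}D_{3/2-j},
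\qquad R\,(\det Y)^{r+1}=(\det Y)^{r+1}D_{1-2r}D_1 .
\]
Apply the first identity for $j=1,\dots,r$ and then the second.
\end{proof}

Put $\mathcal{M}_u(f):=\int_{\mathcal{P}_2}(\det Y)^{u-3/2}f(Y)\,dY$. The
classical gamma integral \cite[pp.~80--81]{Ma} is
\begin{equation}\label{gammaint}
\mathcal{M}_u\big(e^{-\tr(TY)}\big)
=\pi^{1/2}\,\Gamma(u)\Gamma(u-\tfrac12)(\det T)^{-u},
\qquad T\in\mathcal{P}_2,\quad \re(u)>\tfrac12 .
\end{equation}

\begin{lemma}\label{Dl}
Let $l\in\R$ and $T\in\mathcal{P}_2$.
\begin{enumerate}
\item[(a)] If $f$ depends only on $y_1$, then so does $D_lf$, and $D_1f=0$.
\item[(b)] If $f$ is a polynomial times $e^{-\tr(TY)}$, then so is $D_lf$, and
for $\re(u)>3$
\[
\mathcal{M}_u(D_lf)=\phi_2(u+l-1)\,\mathcal{M}_u(f).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
As $\det Y=y_1y_2-y_3^2$, the product rule gives
\begin{equation}\label{leibniz}
\det(\partial_Y)\big[(\det Y)^af\big]=(\det Y)^{a-1}
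\Big(\det Y\det(\partial_Y)+a\sum_{j=1}^3y_j\partial_{y_j}
+a\big(a+\tfrac12\big)\Big)f .
\end{equation}
For $a=1-l$, the operator in brackets is $D_l$. This proves (a) and the first
part of (b).

Now integrate by parts twice in
$\mathcal{M}_u(D_lf)=\int(\det Y)^{u+l-3/2}\det(\partial_Y)[(\det Y)^{1-l}f]\,dY$.
Each boundary expression is $(\det Y)^{u-3/2}e^{-\tr(TY)}$ times a polynomial.
Extended by zero outside $\mathcal{P}_2$, it is $C^1$ and decays exponentially,
so it contributes nothing. Finally, \eqref{leibniz} with $f=1$ gives
$\det(\partial_Y)[(\det Y)^{u+l-3/2}]=\phi_2(u+l-1)(\det Y)^{u+l-5/2}$.
\end{proof}

We next reduce the study of $\A\Theta_\ell$ to the single point $i1_2$. For
$\ell\in\Mat_{n+4,2}(\R)$, put $\Phi(\ell):=(\A\Theta_\ell)(i1_2)$.

\begin{lemma}\label{equiv}
For $a\in\GL_2(\R)$ and real symmetric $b$, we have
\begin{equation}\label{parabolic}
(\A\Theta_\ell)(aZa^t+b)
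=(\det a)^{2r+2}e^{\pi i\tr(S_1[\ell]b)}(\A\Theta_{\ell a})(Z).
\end{equation}
Moreover, for all $\ell$ and $Z$,
\begin{align}
(\A\Theta_\ell)(Z)&=(\det Y)^{r+1}e^{\pi i\tr(S_1[\ell]X)}\,\Phi(\ell Y^{1/2}),
\label{Phi}\\
|(\A\Theta_\ell)(Z)|&\leq C(\det Y)^{r+1}e^{-3\tr(R_W[\ell]Y)}.\label{term}
\end{align}
\end{lemma}
\begin{proof}
The map $Z\mapsto aZa^t+b$ is given by an element $g\in\Sp_2(\R)$ with
$j(g,Z)=(\det a)^{-1}$. The definition of $\Theta_\ell$ gives
$\Theta_\ell|_kg=(\det a)^{2r+2}e^{\pi i\tr(S_1[\ell]b)}\Theta_{\ell a}$, so
\eqref{parabolic} follows from \eqref{cov}. Evaluating it at $i1_2$, with
$a=Y^{1/2}$ and $b=X$, gives \eqref{Phi}. As $\A$ is a differential operator,
$\Phi(\ell)$ is a polynomial in $\ell$ times $e^{-\pi\tr R_W[\ell]}$. Since
$3<\pi$, we obtain \eqref{term}.
\end{proof}

The following Proposition is the heart of the argument.

\begin{proposition}\label{singular}
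If $\ell\in\Mat_{n+4,2}(\R)$ and $\rank\ell<2$, then $\A\Theta_\ell=0$.
\end{proposition}
\begin{proof}
By \eqref{Phi}, it suffices to show that $\Phi(\ell)=0$ for all such $\ell$. By
\eqref{parabolic}, $\Phi(\ell a)=\Phi(\ell)$ for $a\in\mathrm{SO}(2)$, so we
may assume that the second column of $\ell$ is zero. Then $\Theta_\ell$ has the
form $(\det Y)^{2r+1}h(z_1)$, with $h$ a smooth function on the upper half
plane. We show that
\[
\lambda(h):=\A\left[(\det Y)^{2r+1}h(z_1)\right](i1_2)
\]
vanishes for every smooth $h=h(x+iy)$.

Suppose not. As $\A$ is a differential operator, we can write
\[
\lambda(h)=\sum_{\mu+\nu\leq N}c_{\mu\nu}\,(\partial_x^\mu\partial_y^\nu h)(i),
\]
with $N\geq0$ chosen so that
$\sigma(\alpha,\beta):=\sum_{\mu+\nu=N}c_{\mu\nu}\alpha^\mu\beta^\nu$ is not
the zero polynomial.

The function $f:=(\det Y)^{2r+1}(y_1-1)^N$ satisfies $\A f=0$, by Lemmas
\ref{factor} and \ref{Dl}(a). By \eqref{cov}, $\A$ also annihilates
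$f|_kg_\vartheta$ for every $\vartheta\in\R$, where
\[
g_\vartheta:=\m{\cos\vartheta&0&\sin\vartheta&0\\0&1&0&0\\
-\sin\vartheta&0&\cos\vartheta&0\\0&0&0&1}\in\Sp_2(\R).
\]
Put $j_\vartheta(z):=\cos\vartheta-z\sin\vartheta$ and
$\rho_\vartheta(z):=(z\cos\vartheta+\sin\vartheta)/j_\vartheta(z)$. Then
$j(g_\vartheta,Z)=j_\vartheta(z_1)$, and the upper left entry of
$g_\vartheta Z$ is $\rho_\vartheta(z_1)$. Therefore
$f|_kg_\vartheta=(\det Y)^{2r+1}h_\vartheta(z_1)$, where
\[
h_\vartheta(z)=j_\vartheta(z)^{2r}\,|j_\vartheta(z)|^{-4r-2}
\big(\im\rho_\vartheta(z)-1\big)^N .
\]
Since $j_\vartheta(i)=e^{-i\vartheta}$, $\rho_\vartheta(i)=i$ and
$\rho_\vartheta'(i)=e^{2i\vartheta}$, we have
\[
h_\vartheta(z)=e^{-2ri\vartheta}\big(x\sin2\vartheta+(y-1)\cos2\vartheta\big)^N
+O(|z-i|^{N+1}).
\]
Hence
\[
0=\lambda(h_\vartheta)=N!\,e^{-2ri\vartheta}\,
\sigma(\sin2\vartheta,\cos2\vartheta).
\]
The homogeneous polynomial $\sigma$ thus vanishes on the unit circle, so it is
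zero. This is a contradiction.
\end{proof}

\begin{corollary}\label{decay}
There is $c>0$ such that $|(\A\Theta)(Z)|\leq Ce^{-c\sqrt{\det Y}}$ for all
$Z\in\HH_2$.
\end{corollary}
\begin{proof}
For $\ell\in M^*$ of rank $2$, the vectors $\ell_1\wedge\ell_2$ are non-zero
and lie in a fixed lattice. By \eqref{wedge}, there is $c>0$ with
$\det R_W[\ell]\geq c^2$ for all of them. Use (R2) to write $Z=\gamma Z'$ with
$\gamma\in\Sp_2(\Z)$, where $Y'=\im Z'$ satisfies $Y'\geq\epsilon1_2$ and
$\det Y'\geq\det Y$. For these $\ell$ we then have
\[
\tr(R_W[\ell]Y')\geq2c\sqrt{\det Y'},\qquad
\tr(R_W[\ell]Y')\geq\epsilon\tr R_W[\ell],
\]
the first by the inequality of arithmetic and geometric means. By \eqref{cov},
Lemma \ref{cusps}, Proposition \ref{singular} and \eqref{term},
\[
|(\A\Theta)(Z)|=|\A(\Theta|_k\gamma)(Z')|
\leq C(\det Y')^{r+1}e^{-4c\sqrt{\det Y'}}
\sum_{\ell\in M^*}e^{-\epsilon\tr R_W[\ell]}.
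\]
This is at most $Ce^{-c\sqrt{\det Y'}}\leq Ce^{-c\sqrt{\det Y}}$.
\end{proof}

\section{Theta Correspondence}\label{corr}
The character $\chi$ is trivial on $P_{2,0}$, because $\psi(\pm1)=1$. This
allows the following definition.

\begin{defn}
For $\re(t)>3/2$, the Siegel Eisenstein series with character $\chi$ is
\[
\widetilde E(Z,\chi,t):=\sum_{\gamma\in P_{2,0}\backslash\Gq}
\overline{\chi(\gamma)}\,(\det\im(\gamma Z))^t .
\]
\end{defn}

\begin{theorem}\label{main}
Let $S$ have rank $n=4r$, let $k=-n/2$, and assume
$\#\mathcal{C}^1(\Gamma_S)=1$. Put
\begin{equation}\label{gamma}
\gamma_S(s):=\frac{(-4)^{-r}}{[\Sp_2(\Z):\Gq]}\,\phi_2(s/2-2r)\,\phi_2(s/2)
\prod_{j=1}^r\phi_2\left(\frac{s-(2j-1)}2\right).
\end{equation}
Then, for $W\in\mathcal{H}_S$ and $\re(s)>n+1$,
\[
\left\langle \widetilde E(Z,\chi,(s+1)/2-r),\,R[\delta_k^{(r)}\Theta](Z,W)
\right\rangle_{\Gq}=\xi(s)\xi(s-1)\gamma_S(s)E(W,s),
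\]
and both sides converge absolutely.
\end{theorem}
\begin{proof}
Put $t:=(s+1)/2-r$ and $\iota:=[\Sp_2(\Z):\Gq]$, and let $I(s)$ denote the
inner product.

\smallskip
\emph{Unfolding.} By \eqref{cov} and Proposition \ref{law}, we have
$(\A\Theta)\circ\gamma=\chi(\gamma)\A\Theta$ for $\gamma\in\Gq$. By (R3), a
fundamental domain for $P_{2,0}$ is given by $Y\in\mathcal{R}$ and
$0\leq x_j\leq1$. Unfolding therefore gives
\begin{equation}\label{unfold}
I(s)=\frac1{2\iota}\int_{\mathcal{R}}\int_{[0,1]^3}
(\det Y)^{t-3}\,\overline{(\A\Theta)(X+iY)}\,dX\,dY,
\end{equation}
and $I(s)$ converges absolutely, as soon as the right side does. By (R3) and
scaling, the part of $\mathcal{R}$ with $\det Y\leq v$ has measure proportional
to $v^{3/2}$. By Corollary \ref{decay}, the right side is thus dominated by
$C\int_0^\infty v^{\re(t)-5/2}e^{-c\sqrt v}\,dv$. So \eqref{unfold} holds, and
$I(s)$ is holomorphic, for $\re(t)>3/2$. This is the half plane $\re(s)>n/2+2$,
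which contains $\re(s)>n+1$.

\smallskip
\emph{Evaluation for large $\re(s)$.} Insert
$\A\Theta=\sum_{\ell\in M}\A\Theta_\ell$ in \eqref{unfold}. Proposition
\ref{singular} removes the terms with $\rank\ell<2$. By \eqref{Phi}, and
because $S_1$ is even, the integral over $X$ removes those with
$S_1[\ell]\neq0$. This leaves the sum over $\mathcal{X}$.

The group $\GL_2(\Z)$ acts freely on $\mathcal{X}$, and
$(\A\Theta_{\ell a})(iY)=(\A\Theta_\ell)(iaYa^t)$ for $a\in\GL_2(\Z)$ by
\eqref{parabolic}. The sets $a\mathcal{R}a^t$ cover $\mathcal{P}_2$ twice, up
to a null set. Hence
\begin{equation}\label{orbits}
I(s)=\frac1\iota\sum_{\ell\in\mathcal{X}/\GL_2(\Z)}
\int_{\mathcal{P}_2}(\det Y)^{t-3}\,\overline{(\A\Theta_\ell)(iY)}\,dY .
\end{equation}
To justify the rearrangement, note that $(t-3)+(r+1)=s/2-3/2$. By \eqref{term}
and \eqref{gammaint}, the right side with absolute values is at most a multiple
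of the series \eqref{ep} at $\re(s)$, which is finite for large $\re(s)$.

For $\ell\in\mathcal{X}$, the function
$\Theta_\ell=(\det Y)^{2r+1}e^{-\pi\tr(R_W[\ell]Y)}$ depends only on $Y$. By
Lemma \ref{factor}, $\A\Theta_\ell$ is real and the contribution of $\ell$ to
\eqref{orbits} is
\[
\frac{(-4)^{-r}}\iota\,\mathcal{M}_{s/2}
\left(D_{1-2r}\,D_1\,D_{3/2-r}\cdots D_{3/2-1}\,e^{-\pi\tr(R_W[\ell]Y)}\right).
\]
Lemma \ref{Dl}(b) replaces each $D_l$ by $\phi_2(s/2+l-1)$, and these are
exactly the factors in \eqref{gamma}. By \eqref{gammaint}, the contribution
equals
\[
\gamma_S(s)\,\pi^{1/2-s}\,\Gamma\left(\frac s2\right)
\Gamma\left(\frac{s-1}2\right)(\det R_W[\ell])^{-s/2}.
\]
Summing over $\ell$ with \eqref{ep}, we obtain for large $\re(s)$
\begin{equation}\label{all}
I(s)=\xi(s)\xi(s-1)\gamma_S(s)\Eall(W,s).
\end{equation}

\smallskip
\emph{The full half plane.} The zeros of $\gamma_S$ are real, and the largest
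is $4r+1=n+1$. Hence $I(s)/(\xi(s)\xi(s-1)\gamma_S(s))$ continues $\Eall(W,s)$
holomorphically to $\re(s)>n+1$. By Landau's theorem \cite[Theorem 10]{HR}, a
general Dirichlet series with non-negative coefficients is singular at its
abscissa of convergence. So $\Eall(W,s)$ converges absolutely for
$\re(s)>n+1$, and \eqref{all} holds there. Finally, $\Eall=E$ by Proposition
\ref{epstein}.
\end{proof}

\begin{remark}\label{two}
The factor $1/2$ of Definition \ref{inner} cancels against the double covering
of $\mathcal{P}_2$ in \eqref{orbits}. If the inner product is defined without
it, the proof gives $2\xi(s)\xi(s-1)\gamma_S(s)E(W,s)$. The computation in
\cite{Ps} is made on a fundamental domain and omits this factor $2$. This has
no effect on the poles or on the functional equation derived there.
\end{remark}

\begin{remark}
The hypothesis on the cusps enters only in the last sentence of the proof, and
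the maximality of $\Z^n$ assumed in \cite{Ps} is never used. Thus \eqref{all}
holds for $\re(s)>n+1$ and every even positive definite $S$ with $4\mid n$.
Also, Corollary \ref{decay} is valid on all of $\HH_2$. The corresponding
estimate \cite[Lemma 7.3]{Ps} is stated for $Y\geq\epsilon1_2$, a region that
does not contain a fundamental domain for $\Gq$ when $q>1$.
\end{remark}

\end{document}
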